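\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dv}{\operatorname{div}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\mcD}{\mathcal D}
\newcommand{\mcL}{\mathcal L}
\newcommand{\mcM}{\mathcal M}
\newcommand{\mcN}{\mathcal N}
\newcommand{\mcQ}{\mathcal Q}

\title{Exact multiplicity for the Einstein conformal constraint equations
with nearly constant mean curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A basic question about the conformal method for the vacuum Einstein
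constraints is whether it gives at most one solution when the metric is
Yamabe-negative and the mean curvature has no zeros. We show that it does
not, and that every finite number of solutions occurs. On each closed
manifold of dimension at least three, and for each integer $m\ge0$, there
is a nonempty open set of smooth Yamabe-negative conformal data with
exactly $m$ solutions. The mean curvature can be taken arbitrarily close
in $C^\infty$ to a positive constant. The proof reduces the system to a
scalar curve with an explicit piecewise linear limit and excludes further
solutions by an estimate at large amplitudes.
\end{abstract}

{\small\bfseries MR(2020)\quad 83C05, 58J05, 35J47, 35B32.}

\section{Introduction and main results}\label{sec:introduction}

The conformal method constructs solutions of the vacuum Einstein
constraint equations from freely chosen data. Its central problem is to
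decide how many solutions each choice produces; see \cite{Carlotto}. For
a nonzero constant mean curvature (CMC) and a nonzero transverse-traceless
tensor there is exactly one \cite{Isenberg}. Maxwell's counterexamples to
uniqueness \cite{Maxwell2011,Maxwell2015} have a mean curvature that
changes sign, and those of Nguyen \cite{Nguyen} have a positive Yamabe
invariant. To our knowledge it has remained open whether uniqueness holds
when the Yamabe invariant is negative and the mean curvature has no zeros.

We give counterexamples on every closed manifold and count all their
solutions. Let $M$ be a closed connected manifold of dimension $n\ge3$,
and put
\[
q=\frac{2n}{n-2},\qquad \kappa=\frac{n-1}{n},\qquad
a=\frac{4(n-1)}{n-2}.
\]
A \emph{data set} $\mcD=(g,\sigma,\tau,N)$ consists of a metric $g$, a
symmetric $2$-tensor $\sigma$ that is trace-free and divergence-free (TT),
a mean curvature $\tau$, and a lapse $N>0$, all smooth. Consider
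\begin{equation}\label{eq:problem}
\begin{cases}
\displaystyle
-a\Delta\phi+R\phi+\kappa\tau^2\phi^{q-1}
 =\Bigl|\sigma+\frac1{2N}LW\Bigr|^2\phi^{-q-1},\\[8pt]
\displaystyle
\dv\Bigl(\frac1{2N}LW\Bigr)=\kappa\phi^q\,d\tau ,
\end{cases}
\end{equation}
where $R$ is the scalar curvature and $LW$ is the trace-free part of the
Lie derivative $\mcL_Wg$. A solution is a smooth function $\phi>0$
together with a smooth vector field $W$. It yields vacuum initial data with
metric $\phi^{q-2}g$ and mean curvature $\tau$. It is \emph{nondegenerate}
if the linearization of \eqref{eq:problem} in $(\phi,W)$ has trivial
kernel. If $g$ has no conformal Killing fields, that is, if $LW=0$ only
for $W=0$, we write $\mcN(\mcD)$ for the number of solutions. The classical
conformal method is the case $N\equiv1/2$. The substitution
\begin{equation}\label{eq:covariance}
(g,\sigma,\tau,N;\phi,W)\longmapsto
(\psi^{q-2}g,\psi^{-2}\sigma,\tau,\psi^qN;\psi^{-1}\phi,W)
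\end{equation}
preserves \eqref{eq:problem} for every smooth $\psi>0$, so any lapse can
be reduced to this case \cite{Maxwell2014}.

Isenberg and Moncrief \cite{IM} proved existence and uniqueness for
Yamabe-negative metrics without conformal Killing fields when $d\tau$ is
small in terms of the other data. Allen, Clausen, and Isenberg \cite{ACI}
treated the remaining Yamabe classes. For arbitrary $\tau$, Holst, Nagy,
and Tsogtgerel \cite{HNT} and Maxwell \cite{Maxwell2009} obtained existence
for Yamabe-positive metrics and small sources; Gicquaud and Ng\^o
\cite{GN} later recovered such results by rescaling. In a symmetric model
on the torus with a step function $\tau$, Maxwell \cite{Maxwell2011} proved
existence when $\tau$ keeps its sign, and found data with no solution or
with at least two when it does not. Nguyen \cite{Nguyen} proved
nonexistence for certain positive mean curvatures, and found at least two
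solutions in the Yamabe-positive class. Dilts, Holst, Kozareva, and Maxwell
\cite{DHKM} observed folds and multiple solutions numerically in symmetric
classes. With a positive cosmological constant or a scalar field, the first
equation alone can have many solutions \cite{CG,PW}. In vacuum this cannot
happen when $\tau$ has no zeros, and multiplicity must come from the
coupling.

Two earlier works are especially close to our argument. Dahl, Gicquaud,
and Humbert \cite{DGH} showed that unbounded sequences of solutions are
governed by a limit equation, and they found a nontrivial solution of that
equation by perturbing the round sphere. Our estimate at large amplitudes
is a version of their blow-up argument. Holst, Maxwell, and Mazzeo
\cite{HMM} showed that conformal Killing fields obstruct the usual near-CMC
theory, and they modified the method to accommodate them. We keep the
method unchanged and study data that almost have such a field.

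The counting strategy is taken from Xiao \cite{Xiao}, who disproved a
uniqueness conjecture for a Minkowski-curvature Neumann problem. There the
solutions are placed on one scalar curve, and two parameters degenerate at
matched rates so that the curve has an explicit limit. Convergence with
derivatives gives the count at bounded amplitudes, and a separate estimate
handles large ones. Here the two parameters are the defect of an approximate
Killing field and the oscillation of $\tau$. When both have size
$\eps\to0$, the momentum constraint converges to an operator of rank one,
and \eqref{eq:problem} becomes a scalar equation $t=F(t)$. For large
$\sigma$, the function $F$ is close to a piecewise linear function that we
can prescribe. No estimate from \cite{Xiao} is used.

\begin{theorem}\label{thm:main}
Let $M$ be a closed connected manifold of dimension $n\ge3$, let $m\ge0$
be an integer, and let $\mathcal U$ be a $C^\infty$ neighborhood of a
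constant function $\tau_0>0$. There is a nonempty set of data
$\mcD=(g,\sigma,\tau,N)$, open in the $C^\infty$ topology, on which
$g$ is Yamabe-negative and has no conformal Killing fields, $\tau$ is
positive and belongs to $\mathcal U$, and
\[
\mcN(\mcD)=m .
\]
All these solutions are nondegenerate. The set contains data with
$N\equiv1/2$.
\end{theorem}

Near a symmetric metric, the whole data set can be taken close to a
CMC one.

\begin{theorem}\label{thm:killing}
Let $g_0$ be a metric on $M$ whose conformal Killing fields are the
multiples of one nonzero Killing field. For every $\tau_0>0$ and every
integer $m\ge0$, there are a TT tensor $\sigma_0\not\equiv0$ and data sets
\[
\mcD_\eps=(g_\eps,\sigma_\eps,\tau_\eps,\tfrac12)
\longrightarrow(g_0,\sigma_0,\tau_0,\tfrac12)
\quad\text{in }C^\infty\text{ as }\eps\downarrow0
\]
such that, for small $\eps$, the metric $g_\eps$ has no conformal Killing
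fields, $\mcN(\mcD_\eps)=m$, and all solutions are nondegenerate.
\end{theorem}

The counts refer to all solutions, with no restriction on symmetry or
size. Taking $m\ge2$ in Theorem~\ref{thm:main} answers the uniqueness
question negatively. Theorem~\ref{thm:killing} applies, for example, to the
product of a circle and a closed hyperbolic manifold, where the Bochner
formula shows that every conformal Killing field is parallel. It shows that
the smallness constants in the near-CMC theorems cannot be chosen locally
uniformly near such data.

In Section~\ref{sec:curve} we derive the scalar curve. In
Section~\ref{sec:proof} we determine its shape and prove both theorems.
Section~\ref{sec:example} locates the critical amplitudes in an explicit
example.

\section{The global solution curve}\label{sec:curve}

Fix $p>n$ and $\tau_0>0$, and set $b=\sqrt\kappa\,\tau_0$. For a
trace-free symmetric tensor $A$ and a vector field $V$,
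\begin{equation}\label{eq:parts}
\int_M(\dv A)(V)=-\frac12\int_M\langle A,LV\rangle .
\end{equation}
If $g$ has no conformal Killing fields, the elliptic operator
$W\mapsto\dv((2N)^{-1}LW)$ is therefore an isomorphism from $W^{2,p}$ onto
$L^p$. For $u\in C^0(M)$, define
\begin{equation}\label{eq:M}
\mcM u=\frac1{2N}LW,\qquad\text{where}\quad
\dv\Bigl(\frac1{2N}LW\Bigr)=\kappa u\,d\tau .
\end{equation}
This is a bounded linear operator from $C^0(M)$ to the continuous symmetric
$2$-tensors. In operator norm it depends continuously on
$(g,\tau,N)\in C^2\times C^1\times C^1$.

\begin{lemma}\label{lem:lichnerowicz}
Let $g$ and $\tau>0$ be smooth, and let $A\not\equiv0$ be a continuous
symmetric $2$-tensor. The equation
\[
-a\Delta\phi+R\phi+\kappa\tau^2\phi^{q-1}=|A|^2\phi^{-q-1}
\]
has exactly one positive solution $\phi\in W^{2,p}$. Locally,
$U(g,\tau,A):=\phi^q$ is the restriction of a $C^1$ map from an open subset
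of $C^2\times C^0\times C^0$ to $C^0(M)$.
\end{lemma}

\begin{proof}
Existence and uniqueness are known; see \cite{Isenberg} and, for this
regularity, \cite{Maxwell2009,DGH}. Apply the linearization at $\phi$ to
$\phi h$, multiply by $\phi$, and use the equation. The result is
\begin{equation}\label{eq:linearization}
-a\dv(\phi^2\nabla h)
+\bigl[(q-2)\kappa\tau^2\phi^q+(q+2)|A|^2\phi^{-q}\bigr]h .
\end{equation}
The bracket is positive, so this operator is an isomorphism from $W^{2,p}$
onto $L^p$. The implicit function theorem gives the last assertion.
\end{proof}

Whenever $\sigma+\mcM u\not\equiv0$, system \eqref{eq:problem} is thus
equivalent to
\begin{equation}\label{eq:fixed}
u=U(g,\tau,\sigma+\mcM u),\qquad u=\phi^q .
\end{equation}
Continuous solutions of \eqref{eq:fixed} are smooth by elliptic regularity.

We use two kinds of background. Each consists of a metric $g_0$, a vector
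field $X$, an open set $\Omega$, and a smooth function $\chi:M\to[0,1]$.
\begin{itemize}
\item[(G)] The field $X\not\equiv0$ is Killing and spans the conformal
Killing fields of $g_0$. We take $\Omega=M$ and $\chi\equiv0$.
\item[(L)] The manifold contains a coordinate ball $B_4=\{|x|<4\}$, and
$g_0$ is Euclidean on $B_4\setminus B_{1/2}$. The rotation field
$X_0=x_1\partial_2-x_2\partial_1$ is Killing on $B_4$ and spans the
conformal Killing fields of $(B_1,g_0)$. We take $\Omega=B_1$, and $X$
compactly supported in $B_4$ with $X=X_0$ on $B_3$. The function $\chi$
equals $0$ on $B_1$, equals $1$ outside $B_2$, and is a strictly increasing
function of $|x|$ in between.
\end{itemize}
We repeatedly use that a conformal Killing field on a connected manifold
of dimension at least three vanishes identically if it vanishes on a
nonempty open set.

\begin{lemma}\label{lem:background}
Every $M$ carries a Yamabe-negative background of type (L).
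\end{lemma}

\begin{proof}
Let $\mathfrak c$ be the finite-dimensional space of conformal Killing
fields of $\R^n$. Write $(x_1,x_2)=r(\cos\theta,\sin\theta)$ and
$y=(r,x_3,\dots,x_n)$. Suppose that $Y\in\mathfrak c$ is tangent to every
circle $\{y=\text{const}\}$ in $B_{1/2}\cap\{r>0\}$, so that $Y=hX_0$
there. Then $dh\otimes X_0^\flat+X_0^\flat\otimes dh$ is a multiple of the
metric. Its rank is at most two, so $dh=0$. By finite dimensionality, there
are finitely many such circles $\{y=y_i\}$ whose common tangent fields in
$\mathfrak c$ are just $\R X_0$.

For small $\eta$, every $Y\in\mathfrak c$ that is tangent to the boundaries
of all the tubes $\{|y-y_i|\le\eta\}$ also lies in $\R X_0$. Otherwise take
unit vectors of $\mathfrak c$, orthogonal to $X_0$, with this property as
$\eta\to0$. A limit point is tangent to all the circles, which is
impossible. Fix such an $\eta$, with the tubes disjoint and contained in
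$B_{1/2}\cap\{r>0\}$.

Put $v(y)=\exp\bigl(-1/(\eta^2-|y-y_i|^2)\bigr)$ inside the $i$th tube and
$v=0$ elsewhere. On $B_4$, set
\[
g_0=r^2d\theta^2+e^{2v}|dy|^2=r^2\bigl(d\theta^2+e^{2v}\gamma\bigr),
\]
where $\gamma=r^{-2}|dy|^2$ is hyperbolic. The product in parentheses is
conformally flat on an open set only if $e^{2v}\gamma$ has constant
curvature there \cite[1.167]{Besse}. Inside a tube, the scalar curvature of
$e^{2v}\gamma$ is real-analytic. It tends to $R_\gamma<0$ at the boundary,
and at the maximum point of $v$ it is at least $e^{-2v}R_\gamma>R_\gamma$.
It is therefore constant on no open subset. Thus the closed tubes are
exactly the points with no conformally flat neighborhood.

A conformal Killing field of $(B_1,g_0)$ preserves this set, so it is
tangent to the boundaries of the tubes. On their connected complement it
agrees with an element of $\mathfrak c$, by Liouville's theorem. Hence it
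is a multiple of $X_0$.

Finally, extend $g_0$ to $M$ so that, in another coordinate ball, it equals
\[
dx_1^2+e^{2\sin Kx_1}dx_2^2+e^{-2\sin Kx_1}dx_3^2+dx_4^2+\dots+dx_n^2 .
\]
This metric has Euclidean volume form and scalar curvature
$-2K^2\cos^2Kx_1$. For a fixed $\varphi\not\equiv0$ supported in that
ball, $\int(a|\nabla\varphi|^2+R\varphi^2)\to-\infty$ as $K\to\infty$.
For large $K$, the Yamabe invariant is negative.
\end{proof}

Fix a background of either type. Unless indicated otherwise, norms and
integrals refer to $g_0$. Let $t_1,\dots,t_\nu$ be distinct real numbers,
the \emph{nodes}, at least one positive and one negative. Let
$c_1,\dots,c_\nu$ be arbitrary real numbers.

\begin{lemma}\label{lem:tensors}
There are a function $\vartheta$, a symmetric $2$-tensor $k$, and nonzero
TT tensors $T_1,\dots,T_\nu$ with disjoint supports, all smooth and
compactly supported in $\Omega$, such that
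\begin{equation}\label{eq:tensors}
\mcL_Xk=T:=\sum_jT_j,\qquad
\sum_jt_j\norm{T_j}_{L^2}^2=0,\qquad
\frac1b\int_Mf\,|T_j|=c_j ,
\end{equation}
where $f=-2\kappa\norm{T}_{L^2}^{-2}X(\vartheta)$.
\end{lemma}

\begin{proof}
Choose disjoint flow boxes $O_j\subset\Omega$ for $X$. By Delay's theorem
\cite{Delay}, every nonempty open subset of a Riemannian manifold of
dimension at least three contains the compact support of a nonzero smooth
TT tensor. Let $k_j$ be such a tensor in $O_j$, and put $T_j=\mcL_Xk_j$
and $k=\sum_jk_j$. The tensor $T_j$ is TT because $X$ is Killing on $O_j$.
It is nonzero because no nonzero tensor with compact support in a flow box
is invariant under the flow. As the nodes have both signs, multiplying the
$k_j$ by positive constants gives the second identity.

The continuous function $|T_j|$ is not invariant under the flow either.
Since $\dv X=0$ on $O_j$, there is $\vartheta_j\in C_c^\infty(O_j)$ with
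$\int|T_j|X(\vartheta_j)\ne0$. A linear combination of the $\vartheta_j$
gives the third identity.
\end{proof}

For $\Gamma>0$ and $0<\eps\ll1$, define
\begin{equation}\label{eq:data}
\begin{gathered}
S(t)=\sum_j(t-t_j)T_j,\qquad \sigma_0=\Gamma S(0),\qquad
\mcM_0u=\Bigl(\int_Mfu\Bigr)T,\\
g_\eps=g_0+\eps k,\qquad \tau_\eps=\tau_0+\eps\vartheta,\qquad
\frac1{2N_\eps}=\rho:=\eps^{4\chi}.
\end{gathered}
\end{equation}
Note that $S(t)\not\equiv0$ for every $t$, and that
$\int\langle\sigma_0,T\rangle=0$. In case (G) we have $N_\eps\equiv1/2$. In
case (L), the weight $\rho$ is small where $X$ fails to be Killing.

In the next two proofs, $L$, $\dv$, inner products, and integrals refer to
$g_\eps$ unless marked otherwise, and constants do not depend on $\eps$.
Set
\[
\mcQ(V,W)=\frac12\int_M\rho\,\langle LV,LW\rangle .
\]
By \eqref{eq:parts}, the equation $\dv(\rho LW)=\omega$ means that
$\mcQ(W,V)=-\int\omega(V)$ for all $V$. Since $\mcL_Xg_\eps=\eps T$ wherever
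$X$ is Killing for $g_0$, and $\rho=\eps^4$ elsewhere, we have, for every
$l\ge0$,
\begin{equation}\label{eq:X}
\begin{gathered}
\norm{\rho LX-\eps T}_{C^l}=O(\eps^2),\qquad
\bigl\|\rho^{-1/2}\dv(\rho LX)\bigr\|_{C^l}=O(\eps^2),\\
\mcQ(X,X)=\tfrac12\eps^2\norm{T}_{L^2}^2+O(\eps^3).
\end{gathered}
\end{equation}
Here we used that $T$ is TT for $g_0$, and that $\rho$ is locally constant
near the support of $LX$. Choose a smooth $1$-form $\xi$, compactly
supported in $\Omega$, such that the functional
$\pi(V)=\int\xi(V)\,dv_{g_0}$ satisfies $\pi(X)=1$. Let $H$ be the space of
$H^1$ vector fields with $\pi(V)=0$.

\begin{lemma}\label{lem:complement}
For small $\eps$, the form $\mcQ$ is coercive on $H$. For a continuous
$1$-form $\omega$, let $Z=Z[\omega]\in H$ satisfy
$\mcQ(Z,V)=-\int\omega(V)$ for all $V\in H$. Then, for every $l\ge0$,
\begin{align}
\mcQ(Z,Z)&\le C\eps^{-1/8}\bigl\|\rho^{-1/2}\omega\bigr\|_{C^0}^2,
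\label{eq:energy}\\
\norm{\rho LZ}_{C^l}+\norm{Z}_{C^0(\Omega)}
&\le C_l\,\eps^{-1/4}\bigl\|\rho^{-1/2}\omega\bigr\|_{C^l}.
\label{eq:pointwise}
\end{align}
\end{lemma}

\begin{proof}
Let $D=M$ or, in case (L), let $D=B_r$ with $1<r\le2$. We have
\[
\norm{V}_{H^1(D)}\le C_D\bigl(\norm{L_{g_0}V}_{L^2(D)}+\norm V_{L^2(D)}\bigr).
\]
On $M$, and for compactly supported fields, this follows from the Bochner
formula. On a bounded Lipschitz domain of Euclidean $\R^n$, $n\ge3$, it is
the trace-free Korn inequality \cite{Dain}. A cutoff combines the two on
$B_r$, where $g_0$ is Euclidean near the boundary. A conformal Killing
field on $D$ with $\pi(V)=0$ vanishes on $\Omega$, and hence on $D$. The
usual compactness argument therefore removes the last term when
$\pi(V)=0$. Since $|LV-L_{g_0}V|\le C\eps(|V|+|\nabla V|)$, we obtain
\begin{equation}\label{eq:korn}
\norm V_{H^1(D)}\le C_D\norm{LV}_{L^2(D)}\qquad(V\in H)
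\end{equation}
for each fixed $D$ and small $\eps$. The case $D=M$ gives coercivity.

Put $D_0=\emptyset$, $D_i=\{\chi<i/32\}$ for $1\le i\le32$, and
$D_{33}=M$. Then $\rho\ge\eps^{i/8}$ on $D_i$, and
$\rho\le\eps^{(i-1)/8}$ outside $D_{i-1}$. By \eqref{eq:korn},
\[
\int_{D_i\setminus D_{i-1}}\rho|V|^2
\le C\eps^{(i-1)/8}\int_{D_i}|LV|^2\le C\eps^{-1/8}\mcQ(V,V).
\]
Summation gives $\|\rho^{1/2}V\|_{L^2}^2\le C\eps^{-1/8}\mcQ(V,V)$ on $H$.
Set $Y=\rho^{1/2}Z$. Testing the equation with $Z$ yields
\eqref{eq:energy} and
\begin{equation}\label{eq:Y}
\norm Y_{L^2}\le C\eps^{-1/8}\bigl\|\rho^{-1/2}\omega\bigr\|_{C^0}.
\end{equation}

Every field $V$ is the sum of $\pi(V)X$ and an element of $H$. Hence
\[
\dv(\rho LZ)=\omega-\beta\,\frac{dv_{g_0}}{dv_{g_\eps}}\,\xi,\qquad
\beta=\mcQ(Z,X)+\int_M\omega(X).
\]
By \eqref{eq:X} and \eqref{eq:energy},
$|\beta|\le C\|\rho^{-1/2}\omega\|_{C^0}$. Write $\rho=e^{-\Lambda\chi}$
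with $\Lambda=4\log(1/\eps)$. Then
\[
\rho^{-1/2}\dv(\rho LZ)=\dv LY+\Lambda P_1Y+\Lambda^2P_0Y,
\]
where $P_1$ and $P_0$ have orders one and zero, and their coefficients are
bounded in every $C^l$. Since $\rho=1$ on the support of $\xi$, the
elliptic estimate for $\dv L$ gives
\[
\norm Y_{W^{l+2,p}}\le C\bigl(\bigl\|\rho^{-1/2}\omega\bigr\|_{C^l}
 +\Lambda^2\norm Y_{W^{l+1,p}}\bigr).
\]
Interpolating $W^{l+1,p}$ between $W^{l+2,p}$ and $L^2$, we find an
exponent $s=s(l,n,p)$ such that
\[
\norm Y_{C^{l+1}}\le C\bigl(\bigl\|\rho^{-1/2}\omega\bigr\|_{C^l}
 +\Lambda^s\norm Y_{L^2}\bigr).
\]
Moreover, $\norm{\rho LZ}_{C^l}\le C\Lambda^{l+1}\norm Y_{C^{l+1}}$, and
$Z=Y$ on $\Omega$. Every power of $\Lambda$ is $O(\eps^{-1/8})$, so
\eqref{eq:Y} gives \eqref{eq:pointwise}.
\end{proof}

\begin{proposition}\label{prop:rank-one}
For small $\eps$, the metric $g_\eps$ has no conformal Killing fields, and
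the operator \eqref{eq:M} associated with $(g_\eps,\tau_\eps,N_\eps)$
satisfies
\begin{equation}\label{eq:rank-one}
\norm{\mcM_\eps-\mcM_0}\le C\eps^{3/4}.
\end{equation}
For each fixed $\Gamma$, there are smooth TT tensors $\sigma_\eps$ of
$g_\eps$ with $\sigma_\eps\to\sigma_0$ in $C^\infty$.
\end{proposition}

\begin{proof}
Let $Z_0=Z[\dv(\rho LX)]$ and $X_\eps=X-Z_0$. Then $X_\eps$ is
$\mcQ$-orthogonal to $H$, and $\pi(X_\eps)=1$. By \eqref{eq:X} and
Lemma~\ref{lem:complement},
\begin{equation}\label{eq:Xeps}
\begin{gathered}
\norm{\rho LX_\eps-\eps T}_{C^l}+\norm{X_\eps-X}_{C^0(\Omega)}
 =O(\eps^{7/4}),\\
\mcQ(X_\eps,X_\eps)=\mcQ(X,X)-\mcQ(Z_0,Z_0)
 =\tfrac12\eps^2\norm T_{L^2}^2+O(\eps^3).
\end{gathered}
\end{equation}
Thus $\mcQ$ is positive definite on $H\oplus\R X_\eps$, which is the whole
space. This excludes conformal Killing fields. Testing with $H$ and with
$X_\eps$ shows that the solution of $\dv(\rho LW)=\omega$ satisfies
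\begin{equation}\label{eq:solution}
\rho LW=\rho LZ[\omega]
 -\frac{\int\omega(X_\eps)}{\mcQ(X_\eps,X_\eps)}\,\rho LX_\eps .
\end{equation}

Take $\omega=\eps\kappa u\,d\vartheta$ with $\norm u_{C^0}\le1$. This form
is supported in $\Omega$, where $\rho=1$. The first term in
\eqref{eq:solution} is $O(\eps^{3/4})$ in $C^0$, and
\[
\int\omega(X_\eps)=\eps\kappa\int uX(\vartheta)\,dv_{g_0}+O(\eps^2).
\]
Together with \eqref{eq:Xeps} and the definition of $f$, this proves
\eqref{eq:rank-one}.

Next, let $\widehat\sigma$ be the $g_\eps$-trace-free part of $\sigma_0$,
and take $\omega=\dv\widehat\sigma$. This form is supported in $\Omega$
and is $O(\eps)$ in every $C^l$. By \eqref{eq:parts}, \eqref{eq:Xeps}, and
the orthogonality of $\sigma_0$ and $T$,
\[
\int\omega(X_\eps)=-\frac12\int\langle\widehat\sigma,LX_\eps\rangle
=O(\eps^{7/4}).
\]
Both terms in \eqref{eq:solution} are now $O(\eps^{3/4})$ in every $C^l$.
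We may take $\sigma_\eps=\widehat\sigma-\rho LW$.
\end{proof}

Write $U_0=U(g_0,\tau_0,\cdot)$. The limit of \eqref{eq:fixed} is
$u=U_0(\sigma_0+\mcM_0u)$. With $t=\Gamma^{-1}\int fu$, we have
$\sigma_0+\mcM_0u=\Gamma S(t)$. All solutions of the limit problem
therefore lie on the curve $t\mapsto u_t:=U_0(\Gamma S(t))$, and they
correspond bijectively to the roots of
\begin{equation}\label{eq:curve}
t=F_\Gamma(t),\qquad F_\Gamma(t):=\frac1\Gamma\int_Mfu_t .
\end{equation}
By Lemma~\ref{lem:lichnerowicz}, $F_\Gamma\in C^1(\R)$.

\section{Proof of the main theorems}\label{sec:proof}

We first compute the limit of $F_\Gamma$ as $\Gamma\to\infty$, and we choose
the nodes and the numbers $c_j$ so that \eqref{eq:curve} has exactly $m$
roots. We then fix $\Gamma$ and return to \eqref{eq:problem}. A bound on the
amplitude shows that every solution lies near one of these roots, and the
implicit function theorem gives exactly one solution near each.

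\subsection{The reduced curve}

\subsubsection{A uniform expansion}

The following estimate for large solutions is in the spirit of \cite{DGH}.

\begin{lemma}\label{lem:large}
Let $g_i\to g_0$ in $C^2$ and $0<\delta_i\to0$. Let $\tau_i\to\tau_0$ and
$0\le w_i\to w$ in $C^0(M)$. If the functions $\psi_i>0$ are of class $C^2$
and satisfy
\begin{equation}\label{eq:scaled}
\delta_i(-a\Delta_{g_i}\psi_i+R_{g_i}\psi_i)+\kappa\tau_i^2\psi_i^{q-1}
=w_i^2\psi_i^{-q-1},
\end{equation}
then $\psi_i^q\to w/b$ uniformly.
\end{lemma}

\begin{proof}
Put $z=(w/b)^{1/q}$. Fix $\eta>0$ and a smooth $z_\eta$ with
$|z_\eta-z|<\eta$. At a maximum point of $\psi_i-z_\eta$ we have
$\Delta_{g_i}\psi_i\le C_\eta$, and hence
\[
\kappa\tau_i^2\psi_i^{2q}
\le w_i^2+C_\eta\delta_i\bigl(\psi_i^{q+1}+\psi_i^{q+2}\bigr).
\]
Since $q>2$, the value of $\psi_i$ at this point is bounded, and then it is
at most $z+o(1)$. Thus $\psi_i\le z+2\eta+o(1)$ on $M$. At a minimum point
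of $\psi_i-z_\eta$ we obtain in the same way
$\kappa\tau_i^2\psi_i^{2q}\ge w_i^2-C_\eta\delta_i$. Therefore
$\psi_i\ge z-2\eta-o(1)$ on $M$.
\end{proof}

The reduced function is
\begin{equation}\label{eq:reduced}
F_\infty(t)=\frac1b\int_Mf\,|S(t)|=\sum_jc_j|t-t_j| .
\end{equation}
The second equality holds because the $T_j$ have disjoint supports.

\begin{proposition}\label{prop:expansion}
As $\Gamma\to\infty$,
\begin{equation}\label{eq:expansion}
\sup_{t\in\R}\frac{|F_\Gamma(t)-F_\infty(t)|}{1+|t|}\longrightarrow0,
\end{equation}
and $F_\Gamma'\to F_\infty'$ uniformly on compact subsets of
$\R\setminus\{t_1,\dots,t_\nu\}$.
\end{proposition}

\begin{proof}
Let $\Gamma_i\to\infty$ and $s_i\in\R$, and put $m_i=\Gamma_i(1+|s_i|)$.
The function $\psi_i$ defined by $m_i\psi_i^q=U_0(\Gamma_iS(s_i))$ solves
\eqref{eq:scaled} with $g_i=g_0$, $\tau_i=\tau_0$,
\[
\delta_i=m_i^{-2/n},\qquad w_i=\frac{|S(s_i)|}{1+|s_i|}.
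\]
The sequence $w_i$ is relatively compact in $C^0(M)$. Lemma~\ref{lem:large}
gives $\psi_i^q-w_i/b\to0$ uniformly. Integration against $f$ proves
\eqref{eq:expansion}.

For the derivatives, normalize instead by $\Gamma\psi^q=u_t$, and put
$\delta=\Gamma^{-2/n}$ and $w=|S(t)|$. A dot denotes $\partial_t$. Let $t$
stay in a compact set that contains no node. Since
$w^2=\sum_j(t-t_j)^2|T_j|^2$, we have $|\partial_t(w^2)|\le Cw^2$. By
\eqref{eq:linearization}, the function $h=\dot\psi/\psi$ satisfies
\[
-\delta a\dv(\psi^2\nabla h)
+\bigl[(q-2)b^2\psi^q+(q+2)w^2\psi^{-q}\bigr]h=\partial_t(w^2)\,\psi^{-q}.
\]
The maximum principle gives $|h|\le C$, so $\dot\psi$ is bounded.

Now let $\Gamma\to\infty$ along a sequence on which $t$ converges and
$\dot\psi$ has a weak-$*$ limit $\zeta$ in $L^\infty$. Then
$\psi\to z=(w/b)^{1/q}$ uniformly. We have
\[
\delta(-a\Delta+R)\dot\psi
+\bigl[(q-1)b^2\psi^{q-2}+(q+1)w^2\psi^{-q-2}\bigr]\dot\psi
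=\partial_t(w^2)\,\psi^{-q-1}.
\]
On the open set $\{T\ne0\}$, where $z>0$, the first term tends to zero in
distributions and the coefficients converge locally uniformly. The limit
equation is $qz^{q-1}\zeta=\dot w/b$. This identity also holds on
$\{T=0\}$, where both sides vanish. Consequently,
\[
F_\Gamma'(t)=\int_Mf\,q\psi^{q-1}\dot\psi
\longrightarrow\frac1b\int_Mf\dot w=F_\infty'(t).
\]
Every sequence has a subsequence of this kind, which proves uniform
convergence.
\end{proof}

\subsubsection{A prescribed number of roots}

\begin{proposition}\label{prop:roots}
For every integer $m\ge0$, the nodes and the numbers $c_j$ can be chosen
with $\sum_jc_j\in\{0,-2\}$ so that, for all large $\Gamma$, the function
$t-F_\Gamma(t)$ has exactly $m$ zeros in $\R$, all of them simple.
\end{proposition}

\begin{proof}
Choose a continuous piecewise linear function $P$ with finitely many
corners and exactly $m$ zeros, none at a corner. Let its slopes at
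$-\infty$ and $+\infty$ be $(1,1)$ if $m$ is odd, and $(-1,3)$ if $m$ is
even. In both cases their average is $1$. If the slope jumps by $-2c_j$ at
the corner $\theta_j$, then
\[
P(t)=\alpha+t-\sum_jc_j|t-\theta_j|
\]
for a constant $\alpha$, and $\sum_jc_j$ equals $0$ or $-2$. With
$t_j=\theta_j+\alpha$, we obtain $t-F_\infty(t)=P(t-\alpha)$. Add one
positive and one negative node with $c_j=0$, away from the zeros of this
function.

Take small disjoint closed intervals centered at the $m$ zeros and
containing no nodes. Outside their interiors,
$|t-F_\infty(t)|\ge c(1+|t|)$ for some $c>0$. On each interval,
$1-F_\infty'$ is a nonzero constant. By Proposition~\ref{prop:expansion},
for large $\Gamma$ the function $t-F_\Gamma(t)$ has no zeros outside the
intervals and exactly one simple zero in each.
\end{proof}

\subsection{The solutions of the full system}

Fix $\Gamma$. For a data set $\mcD$ without conformal Killing fields, with
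associated operator $\mcM$, put
\[
d(\mcD)=\norm{g-g_0}_{C^2}+\norm{\sigma-\sigma_0}_{C^0}
 +\norm{\tau-\tau_0}_{C^0}+\norm{\mcM-\mcM_0}.
\]

\subsubsection{Exclusion of large amplitudes}

\begin{proposition}\label{prop:tail}
Assume that $|\sum_jc_j|\ne1$. If $d(\mcD_i)\to0$ and $(\phi_i,W_i)$ solves
\eqref{eq:problem} for $\mcD_i$, then the sequence $\max\phi_i$ is bounded.
\end{proposition}

\begin{proof}
Suppose that $\mu_i=\max\phi_i\to\infty$ along a subsequence. The function
$\psi_i=\phi_i/\mu_i$ solves \eqref{eq:scaled} with
\[
\delta_i=\mu_i^{2-q},\qquad
w_i=\bigl|\mu_i^{-q}\sigma_i+\mcM_i(\psi_i^q)\bigr|_{g_i}.
\]
Since $0<\psi_i\le1$, we may assume that $\int f\psi_i^q$ converges to some
$s\in\R$. Then $w_i\to|s||T|$ uniformly, and Lemma~\ref{lem:large} gives
$\psi_i^q\to|s||T|/b$ uniformly. As $\max\psi_i=1$, we have $s\ne0$.
Integration against $f$ yields $s=|s|\sum_jc_j$, contrary to the
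assumption.
\end{proof}

\subsubsection{Persistence of the roots}

\begin{proposition}\label{prop:persistence}
Assume that $|\sum_jc_j|\ne1$ and that $t-F_\Gamma(t)$ has exactly $m$
zeros, all simple. There is $\eta>0$ such that every data set with
$d(\mcD)<\eta$ has exactly $m$ solutions, all nondegenerate.
\end{proposition}

\begin{proof}
Let $t_*$ be a zero. By Lemma~\ref{lem:lichnerowicz}, the map
\[
\mathcal G(u;g,\sigma,\tau,\mcM)=u-U(g,\tau,\sigma+\mcM u)
\]
is of class $C^1$ near $(u_{t_*};g_0,\sigma_0,\tau_0,\mcM_0)$, where it
vanishes. Its derivative in $u$ at that point is
\[
v\longmapsto v-\frac1\Gamma\Bigl(\int_Mfv\Bigr)\,\partial_tu_t\big|_{t=t_*}.
\]
This perturbation of the identity has rank at most one, and it is
invertible on $C^0(M)$ because $F_\Gamma'(t_*)\ne1$. The $m$ functions
$u_{t_*}$ are distinct, since $\Gamma^{-1}\int fu_{t_*}=t_*$. The implicit
function theorem provides disjoint neighborhoods of them, each containing
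exactly one solution of \eqref{eq:fixed} when $d(\mcD)$ is small. At these
solutions $\partial_u\mathcal G$ remains invertible. If
$(\dot\phi,\dot W)$ solves the linearization of \eqref{eq:problem}, then
$q\phi^{q-1}\dot\phi$ lies in the kernel of $\partial_u\mathcal G$. Hence
$\dot\phi=0$, and then $\dot W=0$.

Suppose that $d(\mcD_i)\to0$ and that each $\mcD_i$ has a solution with
$v_i=\phi_i^q$ outside these neighborhoods. By Proposition~\ref{prop:tail},
the $v_i$ are uniformly bounded. Along a subsequence,
$\Gamma^{-1}\int fv_i\to t$ for some $t\in\R$, and therefore
\[
\sigma_i+\mcM_iv_i\longrightarrow\Gamma S(t)\not\equiv0
\quad\text{uniformly}.
\]
Lemma~\ref{lem:lichnerowicz} gives $v_i\to u_t$ uniformly. Thus
$t=F_\Gamma(t)$, and $v_i$ eventually enters one of the neighborhoods. This
is a contradiction. When $m=0$, the contradiction is the existence of the
root $t$ itself.
\end{proof}

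\subsection{Exact multiplicity and nondegeneracy}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:killing}]
For Theorem~\ref{thm:main}, use the background of
Lemma~\ref{lem:background}. For Theorem~\ref{thm:killing}, use the given
background of type (G). Choose the nodes, the numbers $c_j$, and $\Gamma$
by Proposition~\ref{prop:roots}, and set
\[
\mcD_\eps=(g_\eps,\sigma_\eps,\tau_\eps,N_\eps).
\]
By Proposition~\ref{prop:rank-one}, $g_\eps$ has no conformal Killing
fields for small $\eps$, and $d(\mcD_\eps)\to0$.
Proposition~\ref{prop:persistence} shows that $\mcD_\eps$ then has exactly
$m$ solutions, all nondegenerate. In both cases
$(g_\eps,\sigma_\eps,\tau_\eps)\to(g_0,\sigma_0,\tau_0)$ in $C^\infty$.
In case (G) the lapse is $1/2$, and Theorem~\ref{thm:killing} follows.

In case (L), fix $\eps$ so small that, in addition, $g_\eps$ is
Yamabe-negative and $\tau_\eps$ is positive and lies in the interior of
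$\mathcal U$. These conditions are open, as is the absence of conformal
Killing fields. The function $d$ is continuous near $\mcD_\eps$, because
$\mcM$ depends continuously on the data. The conclusions of
Theorem~\ref{thm:main} therefore hold on an open neighborhood of
$\mcD_\eps$. They are invariant under \eqref{eq:covariance}. Adding the
image of this neighborhood under \eqref{eq:covariance}, with
$\psi^q=1/(2N_\eps)$, supplies data with $N\equiv1/2$.
\end{proof}

\section{Critical amplitudes and an explicit example}\label{sec:example}

The reduced function also shows how the count changes as the mean curvature
moves away from a constant. On a background of either type, take the nodes
$-1,1,2,3$ and
\begin{equation}\label{eq:example}
F_\infty(t)=\tfrac32|t-1|-4|t-2|+\tfrac52|t-3|
=\begin{cases}
1,&t\le1,\\
3t-2,&1\le t\le2,\\
14-5t,&2\le t\le3,\\
-1,&t\ge3.
\end{cases}
\end{equation}
For $\lambda\ge0$, consider the data
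\[
\mcD_{\eps,\lambda}
=(g_\eps,\sigma_\eps,\tau_0+\lambda\eps\vartheta,N_\eps),
\]
in which only the mean curvature depends on $\lambda$. The reduced curve
$\lambda=t/F_\infty(t)$, $0\le t<14/5$, is $S$-shaped, with turning values
$1$ and $1/2$.

\begin{corollary}\label{cor:S}
Let $J$ be a compact subset of $[0,\infty)\setminus\{1/2,1\}$. For every
sufficiently large $\Gamma$, there is $\eps_0>0$ such that, for
$0<\eps<\eps_0$ and $\lambda\in J$,
\[
\mcN(\mcD_{\eps,\lambda})=
\begin{cases}
1,&0\le\lambda<1/2,\\
3,&1/2<\lambda<1,\\
1,&\lambda>1.
\end{cases}
\]
\end{corollary}

\begin{proof}
For $\lambda\in J$, the roots of $t=\lambda F_\infty(t)$ are
\[
\lambda\quad(\lambda<1),\qquad
\frac{2\lambda}{3\lambda-1}\quad(\tfrac12<\lambda<1),\qquad
\frac{14\lambda}{1+5\lambda}\quad(\lambda>\tfrac12).
\]
They are simple and avoid the nodes. By Proposition~\ref{prop:expansion}
and the compactness of $J$, the equation $t=\lambda F_\Gamma(t)$ has the
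same number of roots, all simple, for large $\Gamma$ and all
$\lambda\in J$.

The operator associated with $\mcD_{\eps,\lambda}$ is $\lambda\mcM_\eps$.
Apply Proposition~\ref{prop:persistence} with $\lambda\vartheta$ and
$\lambda c_j$ in place of $\vartheta$ and $c_j$; here
$\sum_j\lambda c_j=0$. For each $\lambda\in J$, we obtain a neighborhood of
$(g_0,\sigma_0,\tau_0,\lambda\mcM_0)$ on which the count is the stated one.
A finite covering of $J$ and Proposition~\ref{prop:rank-one} complete the
proof.
\end{proof}

In case (G), uniqueness in this family is therefore first lost when the
oscillation of $\tau$ is of order $\eps$, the size of the perturbation that
destroys the Killing field.

\begin{remark}
The limits are taken in a definite order: first $\Gamma$ is fixed large,
and then $\eps$ is taken small. The metric and the lapse in
Theorem~\ref{thm:main} depend on $m$ and $\mathcal U$, so there is no
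conflict with \cite{IM,ACI}, where they are fixed before $d\tau$ is made
small. We do not claim that multiplicity occurs in every conformal class,
and Corollary~\ref{cor:S} gives no count in the immediate vicinity of the
two turning values.
\end{remark}

\end{document}
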